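\documentclass[aps,prc,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\nd{\noindent}
\newcommand\sR{\mathcal{R}}
\newcommand\sP{\mathcal{P}}

\begin{document}
\title{The onset and the end of cosmic inflation in Many-Body Gravity, and the curvature perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many body gravity (MBG) treats the inverse temperature as a fifth dimension, whose effect on gravity is set by a degree of thermalization, $k$.
Ganesh recently obtained an inflating solution for each $-1<k<0$ from a power law ansatz in a flat Friedmann universe, and left open the end of inflation and the curvature perturbation.
Here we show that this solution is a global attractor.
Every expanding solution with positive scalar field energy, whose isothermal slices are spacelike and of non-positive scalar curvature, approaches it exponentially in the number of e-folds for as long as it exists.
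No symmetry or smallness is assumed, and the exponents are optimal.
We then show that a decrease of $|k|$ cannot end inflation.
If the scalar decays into radiation at a rate proportional to the power $\alpha\ge0$ of the inverse temperature, all initially cooling flat Friedmann solutions reach a radiation era if and only if $-1/2\le k\le(2\alpha-1)/3$.
Without decay, the linear curvature perturbation vanishes identically.
If the zero Matsubara mode modulates the decay, the separate universe approximation gives $n_s=1+6k(2k+1)/(3k^2+2k+1)$.
The Planck value corresponds to $k\approx-0.496$, which lies in the range where inflation ends.
\vskip 0.5cm

{\nd \it Keywords } : Many body gravity, Cosmic inflation, Cosmic no-hair, Graceful exit, Curvature perturbation \\
{\nd \it PACS numbers } : 04.50.Kd, 98.80.Cq, 98.80.Jk
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
General Relativity accounts for gravity with great precision in the solar system.
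On the scale of galaxies, the flat rotation curves~\cite{rubin} call either for dark matter or for a change in the law of gravity~\cite{milgrom}.
Many body gravity (MBG), proposed by Ganesh, is a theory of the second kind.
It encodes temperature variations in a 5-D metric~\cite{gans7}, and has been applied to rotation curves~\cite{gans8} and to the bullet cluster~\cite{gans9}.

A theory of gravity also has to describe the early universe, for which the leading picture is cosmic inflation~\cite{guth}.
Reference~\cite{gans10} showed that MBG with a massless scalar admits inflation.
It assumed a flat Friedmann metric, a temperature that is a power of the scale factor $a$, and a constant ratio $a\ddot a/\dot a^2$.
This establishes inflation as a possibility, but does not tell us whether other initial conditions lead to it.
Two further problems were left open there, namely a rigorous criterion for the end of inflation, and the spectrum of the curvature perturbation.
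We take up these questions through the following cases.

\begin{itemize}
\item Case I: The Friedmann universe, without the ansatz.
The flat case is solved in closed form, and inflation starts within half an e-fold.

\item Case II: A universe with no assumed symmetry, and with arbitrarily large shear and negative spatial curvature.
We find a monotone quantity which forces it onto the solution of Ref.~\cite{gans10}. This is the main result.

\item Case III: A scalar that decays into radiation.
We obtain a necessary and sufficient condition for inflation to end.

\item Case IV: Scalar perturbations.
They vanish in the absence of decay. A modulated decay produces a red spectrum, whose tilt depends only on the degree of thermalization.
\end{itemize}

The prototype for Case II is Wald's no-hair theorem for Bianchi models with a cosmological constant~\cite{wald}, which Kitada and Maeda extended to power law inflation~\cite{kitada}.
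A version for two-dimensional symmetry orbits was proved in Ref.~\cite{chsv}, and the use of spatial topology goes back to Refs.~\cite{barrow,kleban}.
These results concern Einstein's equations with energy conditions, and do not apply to MBG.

We use several other known ideas.
The fact that the field equations force certain scalars to be constant on the isothermal slices is an instance of the rectifiability theorem of Catino and Mazzieri~\cite{catino}.
Monotone functions of Hubble-normalized variables are a standard tool~\cite{we}.
An exit by the decay of vacuum energy into radiation was studied by Berera~\cite{berera}, and modulated decay was proposed in Refs.~\cite{dgz,kofman}.
To our knowledge, the monotone quantity and Results 1--4 below are new.

The article is arranged as follows.
Section~\ref{sec:overview} recalls the MBG equations, and Sec.~\ref{sec:slices} reduces their scalar part to ordinary differential equations.
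Cases I and II are treated in Sec.~\ref{sec:inflation}, Case III in Sec.~\ref{sec:end}, and Case IV in Sec.~\ref{sec:pert}.
We conclude in Sec.~\ref{sec:conclusion}.

\section{Overview of MBG and its inflationary solution}
\label{sec:overview}
This section summarizes what is needed from Ref.~\cite{gans10}.
We take $c=1$ and the signature $(-,+,+,+)$. All fields are smooth.
The inverse temperature is $\beta=s\beta_c$, where $\beta_c$ is a constant and $s>0$.
The space-time components of the MBG equations are
\begin{multline}
\label{eq:mbg}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi G\left[(1-k)T^2_{\mu\nu}+kT^1_{\mu\nu}\right]\\
+\frac{k}{s}\left(\nabla_\mu\nabla_\nu s-g_{\mu\nu}\Box s\right).
\end{multline}
Here $T^1$ and $T^2$ are the thermalized and the non-thermalized sources.
The degree of thermalization satisfies $-1\le k<0$, and is constant except in Sec.~\ref{sec:varying}.

For a massless scalar $\phi$ in slow roll, Ref.~\cite{gans10} has $T^2_{\mu\nu}=0$ and $T^1_{\mu\nu}=g_{\mu\nu}|\partial_\beta\phi|^2/(2s^2)$.
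The equation along the fifth dimension is $s^2R=8\pi G|\partial_\beta\phi|^2$.
Eliminating $\phi$ gives
\begin{equation}
\label{eq:E}
R_{\mu\nu}-\frac{1+k}{2}Rg_{\mu\nu}=\frac{k}{s}\left(\nabla_\mu\nabla_\nu s-g_{\mu\nu}\Box s\right).
\end{equation}
We take Eq.~\ref{eq:E} as the definition of the model, and do not re-examine the slow roll argument behind it.

Let us write $q=-1/k\ge1$. The scalar enters Eq.~\ref{eq:mbg} as a vacuum energy of density
\begin{equation}
\label{eq:rhophi}
\rho_\phi=\frac{R}{16\pi Gq},
\end{equation}
so that $R>0$ whenever the scalar is present.
With $H=\dot a/a$ and $u=\dot s/s$, we define
\begin{equation}
l=\frac{\ddot a}{aH^2},\qquad m=\frac uH,\qquad \epsilon=1-l.
\end{equation}
Inflation means $l>0$.
In Ref.~\cite{gans10}, $l$ and $m$ were assumed to be constant. For $q>1$, the values found there can be written as
\begin{equation}
\label{eq:star}
l_*=\frac{2+(q-1)^2}{3(q-1)},\qquad m_*=\frac{2q(q-2)}{3(q-1)}.
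\end{equation}
They satisfy $l_*+m_*=q-1$ and $l_*\ge2\sqrt2/3$, and
\begin{equation}
\epsilon_*=1-l_*=\frac{(q-2)(3-q)}{3(q-1)}.
\end{equation}
From here on, $l$ and $m$ are free to vary.

\section{Temperature and time}
\label{sec:slices}
\subsection{An integrability condition}
Equation~\ref{eq:E} belongs to the class studied in Sec.~2 of Ref.~\cite{catino}, where it is noted that the argument also holds in Lorentzian signature.
We derive the special case directly, because we need its coefficients.

The trace of Eq.~\ref{eq:E} is
\begin{equation}
\label{eq:trace}
3k\Box s=(1+2k)sR.
\end{equation}
Substituting this back,
\begin{equation}
\label{eq:ricci}
sR_{\mu\nu}=k\nabla_\mu\nabla_\nu s+\frac{1-k}{6}sRg_{\mu\nu}.
\end{equation}
We take the divergence of Eq.~\ref{eq:ricci}, using $\nabla^\mu R_{\mu\nu}=\frac12\nabla_\nu R$ and $\Box\nabla_\nu s=\nabla_\nu\Box s+R_{\mu\nu}\nabla^\mu s$. With Eq.~\ref{eq:trace}, this gives
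\begin{equation}
\label{eq:div}
2(1-k)R_{\mu\nu}\nabla^\mu s=ks\nabla_\nu R+(1+k)R\nabla_\nu s.
\end{equation}
Let $X=\nabla^\mu s\nabla_\mu s$. By Eq.~\ref{eq:ricci},
$2sR_{\mu\nu}\nabla^\mu s=k\nabla_\nu X+\frac13(1-k)sR\nabla_\nu s$.
Equation~\ref{eq:div} then becomes
\begin{equation}
\label{eq:form}
k\,d\left[(1-k)X-s^2R\right]=\frac{(1-k)(2+k)}{3}\,sR\,ds.
\end{equation}
The L.H.S. is an exact form, and the coefficient on the R.H.S. is non-zero. Hence
\begin{equation}
\label{eq:wedge}
dR\wedge ds=0,\qquad dX\wedge ds=0,
\end{equation}
where the second relation follows from the first and Eq.~\ref{eq:form}.

\subsection{The reduced equations}
\label{sec:reduced}
We say that a solution has \emph{isothermal slices} if it is foliated by connected spacelike hypersurfaces on each of which $s$ is constant, and $ds\ne0$ on a dense set.
This holds, for example, if $\nabla s$ is timelike and its level sets are connected.
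No isometry is assumed.

By Eq.~\ref{eq:wedge}, $R$ and $X$ are constant on each slice.
If $\tau$ labels the slices, the lapse is $|ds/d\tau|/\sqrt{-X}$ wherever $ds\neq0$.
By continuity, it is constant on every slice.
In coordinates $\xi^i$ carried along the normals, we therefore have
\begin{equation}
dS^2=-dt^2+h_{ij}(t,\xi)\,d\xi^id\xi^j,\qquad s=s(t).
\end{equation}
Let the extrinsic curvature be $K_{ij}=Hh_{ij}+\sigma_{ij}$, with $\sigma_{ij}$ trace-free.
Let $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$, and let $\sR$ be the scalar curvature of $h_{ij}$.
We use the standard identities
\begin{align}
R_{00}+\tfrac12R&=3H^2-\sigma^2+\tfrac12\sR,\nonumber\\
h^{ij}R_{ij}&=3\dot H+9H^2+\sR,
\end{align}
along with $\nabla_i\nabla_js=-\dot sK_{ij}$ and $\Box s=-\ddot s-3H\dot s$.

The $00$ component of Eq.~\ref{eq:E} is $R_{00}=-3kHu-\frac12(1+k)R$.
This component, the spatial trace of Eq.~\ref{eq:ricci}, Eq.~\ref{eq:trace}, and the time component of Eq.~\ref{eq:div} give, in that order,
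\begin{align}
3H^2+3kHu+\frac k2R&=\sigma^2-\frac12\sR,\label{eq:A}\\
\dot H+3H^2+kHu&=\frac{1-k}{6}R-\frac13\sR,\label{eq:B}\\
\dot u+u^2+3Hu&=\frac{q-2}{3}R,\label{eq:C}\\
\dot R+(1+k)uR&=6(1-k)Hu^2.\label{eq:D}
\end{align}
Equation~\ref{eq:C} shows that $H$ depends only on $t$.
Equations~\ref{eq:B} and~\ref{eq:A} then show the same for $\sR$ and $\sigma^2$.
The scale factor is defined by $\dot a/a=H$.
For spatially homogeneous solutions, Eqs.~\ref{eq:A}--\ref{eq:D} and all that follows hold without the condition on $ds$.

Where $H>0$, we use $N=\ln a$ as the time variable, and denote $d/dN$ by a prime.
A subscript 0 on a dynamical variable refers to the initial slice, $N=0$. Let
\begin{equation}
x=\frac{R}{6H^2},\qquad \Sigma=\frac{\sigma^2}{3H^2},\qquad\Omega=-\frac{\sR}{6H^2},
\end{equation}
and let $Z=\Sigma+\Omega$ and $D=1-Z$.
As shown in the Appendix, Eqs.~\ref{eq:A}--\ref{eq:D} become
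\begin{align}
m&=qD-x,\qquad l=x-1-\Sigma+\Omega,\label{eq:ml}\\
x'&=\left[2+4\Sigma-(3q-1)D\right]x+q(q+1)D^2,\label{eq:x}\\
Z'&=-2xZ-\frac2qx\Sigma+2\Omega D.\label{eq:Z}
\end{align}
These equations are exact.
They do not fix how $Z$ is divided between $\Sigma$ and $\Omega$, which depends on the full spatial geometry.
The estimates of Sec.~\ref{sec:nohair} hold for every such division.
The solution in Eq.~\ref{eq:star} is $Z=0$, $x=x_*$, where
\begin{equation}
x_*=1+l_*=\frac{q(q+1)}{3(q-1)}.
\end{equation}

\section{The inflation era}
\label{sec:inflation}
\subsection{The Friedmann universe}
\label{sec:flrw}
Here $\Sigma=0$ and $l=x-D$. Equations~\ref{eq:x} and~\ref{eq:Z} give
\begin{equation}
\label{eq:lflrw}
l'=D\left[2+(q-1)^2D-3(q-1)l\right],\quad \Omega'=-2l\Omega.
\end{equation}
In the flat case, $D=1$ and the first equation is linear. For $q>1$, the general expanding solution is
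\begin{align}
l&=l_*+(l_0-l_*)e^{-3(q-1)N},\label{eq:general}\\
H&=H_0e^{-\epsilon_*N+F},\qquad s=s_0e^{m_*N-F},\nonumber\\
F&=\frac{l_0-l_*}{3(q-1)}\left(1-e^{-3(q-1)N}\right).\nonumber
\end{align}
The ansatz of Ref.~\cite{gans10} selects the member $l_0=l_*$.
At $k=-1$, where Eq.~\ref{eq:star} is singular, the solution is $l=l_0+2N$.
For every $q\ge1$, we have $l'\ge2$ while $l\le0$, and $R>0$ means $l_0>-1$.
Thus, inflation starts within half an e-fold.

Let us next take a closed universe, for which $D>1$, with $q>1$.
Whenever $l\le l_*$, Eq.~\ref{eq:lflrw} gives $l'\ge3(q-1)(l_*-l)$.
Hence $l\ge l_*-|l_0-l_*|e^{-3(q-1)N}$, and $\Omega=O(e^{-2l_*N})$.
The equation for $l$ is then linear with bounded coefficients, and $D\to1$.
So the solution exists for all $N$, and $l\to l_*$.
An expanding closed Friedmann universe therefore never recollapses, however large its curvature.

\subsection{A universe with no assumed symmetry}
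\label{sec:nohair}
We now consider any solution with isothermal slices and $\sR\le0$, for which $H>0$ and $R>0$ on the initial slice.
The letter $C$ denotes constants that depend only on $q$, $x_0$ and $Z_0$.

\subsubsection{Persistence of the expansion}
Equations~\ref{eq:B} and~\ref{eq:D} can be written as
\begin{align}
\frac{d}{dt}\left(a^3s^kH\right)&=a^3s^k\left(\frac{1-k}{6}R-\frac13\sR\right),\nonumber\\
\frac{d}{dt}\left(s^{1+k}R\right)&=6(1-k)s^{1+k}Hu^2.
\end{align}
While $H$ and $R$ are positive, both $a^3s^kH$ and $s^{1+k}R$ are non-decreasing, so neither can reach zero.
Consequently, $H>0$, $x>0$, $\Sigma\ge0$ and $\Omega\ge0$ on every later slice.

\subsubsection{A monotone quantity}
Let $D_+=\max(D,0)$. Since $0\le\Omega\le Z$, Eqs.~\ref{eq:Z} and~\ref{eq:x} give
\begin{align}
Z'&\le-2(x-D_+)Z,\label{eq:Zineq}\\
\frac{x'}{x}&\ge2-(3q-1)D_++q(q+1)\frac{D_+^2}{x}.
\end{align}
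Thus $Z$ can grow only when $x$ is small, and a small $x$ grows rapidly.
This suggests the combination $L=Z^q/x$.
The two inequalities give $L'\le-(2+Q/x)L$, where
\begin{equation}
Q=2qx^2-(5q-1)xD_++q(q+1)D_+^2.
\end{equation}
The discriminant of this quadratic form is
\begin{equation}
(5q-1)^2-8q^2(q+1)=-(q-1)^2(8q-1)\le0.
\end{equation}
Therefore $Q\ge0$ and $L'\le-2L$, i.e.,
\begin{equation}
\label{eq:L}
\frac{Z^q}{x}\le\frac{Z_0^q}{x_0}\,e^{-2N}.
\end{equation}

\subsubsection{Convergence}
To use Eq.~\ref{eq:L}, we need an upper bound on $x$.
By Eq.~\ref{eq:Zineq}, $Z'\le0$ when $Z\ge1$, so $Z\le\max(1,Z_0)$.
Equation~\ref{eq:x} can be rearranged as
\begin{equation}
\label{eq:x2}
x'=-3(q-1)x+\left[4\Sigma+(3q-1)Z\right]x+q(q+1)D^2.
\end{equation}
The middle term is at most $3(q+1)xZ$.
Since $D_+Z\le1/4$, we also have $Z'\le-2xZ+1/2$.
The terms in $xZ$ cancel in the derivative of $V=x+\frac32(q+1)Z$, leaving
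\begin{equation}
\label{eq:V}
V'\le-3(q-1)V+C.
\end{equation}

Let $q>1$. Equation~\ref{eq:V} gives $x\le C$, and Eq.~\ref{eq:L} then gives $Z\le Ce^{-2N/q}$.
From Eq.~\ref{eq:x2},
\begin{equation}
\label{eq:x3}
\left|x'+3(q-1)(x-x_*)\right|\le CZ.
\end{equation}
So $x-x_*$ decays exponentially, and $\int|x-x_*|\,dN\le C$.
Next, Eq.~\ref{eq:Zineq} implies $Z'\le-2(x-1)Z$.
Since $x_*-1=l_*$, this improves the bound on $Z$ to $Z\le Ce^{-2l_*N}$.
Inserting it in Eq.~\ref{eq:x3} and integrating, we get $|x-x_*|\le C(1+N)e^{-\lambda N}$, where
\begin{equation}
\lambda=\min\{3(q-1),\,2l_*\}.
\end{equation}
Equation~\ref{eq:ml} transfers this bound to $l$ and $m$.

Let $q=1$. Equation~\ref{eq:V} gives $x\le C(1+N)$, and Eq.~\ref{eq:L} gives $Z\le C(1+N)e^{-2N}$.
By Eq.~\ref{eq:x2}, $x'-2$ is then integrable.
We have arrived at the following.

\medskip
\nd{\bf Result 1.}
\emph{Let $-1<k<0$. Consider a solution of Eq.~\ref{eq:E} with isothermal slices and $\sR\le0$, which has $H>0$ and $R>0$ on one slice. On every later slice, $H>0$, $R>0$, and}
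\begin{align}
\Sigma+\Omega&\le Ce^{-2l_*N},\nonumber\\
|l-l_*|+|m-m_*|&\le C(1+N)e^{-\lambda N}.
\end{align}
\emph{In particular, the expansion accelerates permanently after a number of e-folds bounded in terms of $k$, $x_0$ and $Z_0$. For $k=-1$, one has $\Sigma+\Omega\le C(1+N)e^{-2N}$ and $|l-2N|\le C$.}
\medskip

Neither exponent can be increased.
The rate $3(q-1)$ occurs in Eq.~\ref{eq:general}.
In the open Friedmann universe, Eq.~\ref{eq:lflrw} shows that $\Omega$ decays at exactly the rate $2l_*$, and that it drives $l-l_*$ with the non-zero coefficient $-(q-1)^2$.

\subsection{Scope of the assumptions}
\label{sec:scope}
The condition $\sR\le0$ often follows from topology alone.
A closed 3-manifold with contractible universal cover, such as the 3-torus or a hyperbolic manifold, admits no metric of positive scalar curvature~\cite{sy,gl}.
Since $\sR$ is constant on each slice, it must then be non-positive.

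The condition also holds for all Bianchi types except IX~\cite{wald}.
These solutions extend to $N=\infty$.
To see this, let $S^i{}_j$ be the trace-free Ricci tensor of $h_{ij}$. The trace-free spatial part of Eq.~\ref{eq:ricci} is
\begin{equation}
\partial_t\left(a^3s^k\sigma^i{}_j\right)=-a^3s^kS^i{}_j.
\end{equation}
Together with $\dot h_{ij}=2K_{ij}$, $\dot s=us$ and Eqs.~\ref{eq:B}--\ref{eq:D}, this is an analytic system of ordinary differential equations in an invariant frame.
Suppose that $N$ stays bounded.
Since $x$ and $Z$ are then bounded, $H$ and $s$ are bounded above and away from zero, while $t$, $u$, $R$ and $K_{ij}K^{ij}$ are bounded.
So $h_{ij}$ stays in a compact set of metrics, and the solution can be continued.
The constraints persist by analyticity.
We note that $N=\infty$ is reached in a finite proper time if $l_*>1$.

For inhomogeneous solutions, Result 1 is an estimate that holds wherever the solution exists. We do not prove global existence for them.
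Nor does the result say that arbitrary inhomogeneous data are smoothed out.
Section~\ref{sec:reduced} shows that Eq.~\ref{eq:E} has no solution in which $\sigma^2$ or $\sR$ varies over an isothermal slice.
Whether it has such slices without local homogeneity is not settled here. Result 1 holds in either case.

\section{The end of inflation}
\label{sec:end}
In view of Result 1, we now work in a flat Friedmann universe.

\subsection{A decreasing degree of thermalization}
\label{sec:varying}
Reference~\cite{gans10} expects $|k|$ to fall as the universe expands.
Let us allow $k$ in Eq.~\ref{eq:E} to depend on time, with $q'\ge0$.
Equations~\ref{eq:A}--\ref{eq:C} were obtained without differentiating $k$, and remain valid.
They give $l=x-1=q-1-m$ and $m'=-(q+1)m+2(q-2)x$. Hence
\begin{equation}
l'=q'+2+(q-1)^2-3(q-1)l.
\end{equation}
For $l\le2\sqrt2/3$, the R.H.S. is at least $(q-1-\sqrt2)^2\geq0$.
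Therefore $l\ge\min(l_0,2\sqrt2/3)$ at all later times.
No decrease of $|k|$ in Eq.~\ref{eq:E}, however fast, can end inflation.

\subsection{Decay into radiation}
\label{sec:decay}
We therefore add one ingredient to the model.
We let the scalar decay into radiation of density $\rho_r$, according to the usual phenomenological law
\begin{equation}
\label{eq:decay}
\dot\rho_r+4H\rho_r=\Upsilon\rho_\phi,\qquad\Upsilon=\Upsilon_cs^\alpha,
\end{equation}
with constants $\Upsilon_c>0$ and $\alpha\ge0$.
The value $\alpha=0$ gives a constant rate.
A large $\alpha$ gives a decay that switches on below a certain temperature, as in the phase change anticipated in Ref.~\cite{gans10}.
The radiation is identified with the term $(1-k)T^2_{\mu\nu}$ of Eq.~\ref{eq:mbg}, which does not enter the equation along the fifth dimension.
We take $q>1$.

Let $y=8\pi Gq\rho_r/(3H^2)$ and $\gamma=\Upsilon/H$.
The R.H.S. of Eq.~\ref{eq:A} is now $8\pi G\rho_r$, so that
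\begin{equation}
\label{eq:simplex}
m+x+y=q.
\end{equation}
Radiation is trace-free, so Eq.~\ref{eq:C} is unchanged.
The spatial field equation follows from these two.
Also, $R=6\dot H+12H^2$ gives $\epsilon=2-x$. We then obtain
\begin{align}
m'&=-m(1+m)+(2q-4-m)x,\label{eq:em}\\
y'&=(\gamma-2y)x,\label{eq:ey}\\
x'&=m(1+m)+(4-m-2x-\gamma)x,\label{eq:ex}\\
\gamma'&=(2-x+\alpha m)\gamma.\label{eq:eg}
\end{align}
The first two are Eqs.~\ref{eq:C} and~\ref{eq:decay}, and the third follows from them and Eq.~\ref{eq:simplex}.
Eliminating $x$, we also have
\begin{align}
m'&=-3(q-1)(m-m_*)-(2q-4-m)y,\nonumber\\
2-x&=\epsilon_*+(m-m_*)+y.\label{eq:em2}
\end{align}
The outcome is decided by the growth rate of $\gamma$ on the inflationary solution,
\begin{equation}
\label{eq:b}
b(\alpha)=\epsilon_*+\alpha m_*=\frac{(q-2)\left[3-(1-2\alpha)q\right]}{3(q-1)}.
\end{equation}
We have $b\ge0$ exactly when $q\ge2$ and $(1-2\alpha)q\le3$.

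\subsubsection{The case $b<0$}
In the variables $(m,y,\gamma)$, the point $(m_*,0,0)$ is a fixed point.
Its Jacobian is triangular, with eigenvalues $-3(q-1)$, $-2x_*$ and $b$.
It is thus asymptotically stable, and its basin of attraction is open.
By Eq.~\ref{eq:em2}, the basin contains the whole line $y=\gamma=0$.
So, for any $m_0$, solutions with small enough $y_0$ and $\gamma_0$ tend to Eq.~\ref{eq:star}.

\subsubsection{The case $b\ge0$}
Now $q\ge2$. By Eqs.~\ref{eq:em}--\ref{eq:ex}, the flow does not point outwards on any side of the triangle $m,x,y\ge0$.
The triangle is therefore invariant, and solutions in it exist for all $N\geq 0$.

Let $\bar\alpha=\min(\alpha,1/2)$. Then $b(\bar\alpha)\ge0$, because $b(1/2)=(q-2)/(q-1)$. We define
\begin{equation}
W=\ln\gamma+\frac{1+\bar\alpha}{3(q-1)}\,m.
\end{equation}
From Eqs.~\ref{eq:eg} and~\ref{eq:em2}, with $\alpha m\ge\bar\alpha m$,
\begin{align}
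W'&\ge b(\bar\alpha)+\left[1-\frac{(1+\bar\alpha)(2q-4-m)}{3(q-1)}\right]y\nonumber\\
&\ge b(\bar\alpha)+\frac{y}{q-1}\ge0.
\end{align}

Suppose that $W$ is bounded.
Then $\int y\,dN<\infty$, and $\gamma$ lies between two positive constants.
Integrating Eq.~\ref{eq:ey} gives $\int\gamma x\,dN<\infty$, and hence $\int x\,dN<\infty$.
But Eq.~\ref{eq:eg} gives $(\ln\gamma)'\ge2-x$, so $\gamma$ is unbounded, which is a contradiction.

Hence $W\to\infty$ and $\gamma\to\infty$.
Equation~\ref{eq:ex} gives $x'\le q(q+5)-\gamma x$, so $x\to0$.
Equation~\ref{eq:em} gives $m'\le-m+2(q-2)x$, so $m\to0$.
Finally, $y\to q$ by Eq.~\ref{eq:simplex}.
The entropic terms in Eq.~\ref{eq:mbg} become negligible compared with $H^2$, since both $m$ and $\ddot s/(sH^2)=2(q-2)x-3m$ tend to zero.
The two cases together give the criterion.

\medskip
\nd{\bf Result 2.}
\emph{Let $-1<k<0$ and $\alpha\ge0$. Consider the expanding flat Friedmann solutions with the decay law in Eq.~\ref{eq:decay}, which initially have $\dot s\ge0$, $\rho_\phi>0$ and $\rho_r\ge0$. If}
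\begin{equation}
\label{eq:window}
-\frac12\le k\le\frac{2\alpha-1}{3},
\end{equation}
\emph{all of them tend to the radiation era of General Relativity, with $8\pi G\rho_r/(3H^2)\to1$ and $l\to-1$.
Otherwise, for each $m_0$, inflation never ends if $\Upsilon/H$ and the radiation fraction are initially small enough.}
\medskip

For a constant decay rate, the range is $-1/2\le k\le-1/3$.
Its end points are the two exponential solutions of Ref.~\cite{gans10}.

\subsection{The duration of inflation}
\label{sec:duration}
For $b>0$, the fixed point $(m_*,0,0)$ has exactly one positive eigenvalue.
By the unstable manifold theorem, a single orbit with $\gamma>0$ leaves it.
Near the fixed point, $y\simeq x_*\gamma/(b+2x_*)$ on this orbit, so it lies in the triangle and ends in the radiation era.

The orbit approaches the fixed point exponentially as $N\to-\infty$.
Hence $\gamma e^{-bN}$, $He^{\epsilon_*N}$ and $se^{-m_*N}$ have finite positive limits in the past.
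In particular, the number of e-folds of inflation that remain at a small value of $\gamma$ is
\begin{equation}
\label{eq:efolds}
N_{\rm rem}=\frac1b\ln\frac{H}{\Upsilon}+O(1),
\end{equation}
at fixed $k$ and $\alpha$.

\section{The curvature perturbation}
\label{sec:pert}
\subsection{Perturbations without decay}
We perturb a flat Friedmann solution of Eq.~\ref{eq:E} with $\dot s\ne0$.
Since $\partial_\mu\phi=0$ in the slow roll background, the terms $\partial_\mu\phi^*\partial_\nu\phi$ in the stress tensor are of second order.
Equation~\ref{eq:E} thus holds at first order, even when $\phi$ fluctuates.

For a scalar mode of wave number $p\ne0$, we choose the gauge in which $\delta s=0$ and
\begin{multline}
dS^2=-(1+2A)dt^2+2\partial_iB\,dt\,d\xi^i\\
+a^2(1+2\zeta)\delta_{ij}d\xi^id\xi^j.
\end{multline}
Equation~\ref{eq:wedge} was derived from Eq.~\ref{eq:E} by differentiation and algebra, so its linearization holds for every linearized solution.
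It gives $\delta R=0$ and $\delta X=2\dot s^2A=0$.
Hence $A=0$.
By Eq.~\ref{eq:rhophi}, the slices have uniform density, so $\zeta$ is the usual curvature perturbation.

Let $K=K^i{}_i$. Equation~\ref{eq:trace} now gives $\dot s\,\delta K=0$.
As $\sigma^2$ is of second order, Eq.~\ref{eq:A} gives $\delta\sR=4p^2\zeta/a^2=0$.
Finally, $\delta K=3(\dot\zeta-HA)+p^2B/a^2$ gives $B=0$.

\medskip
\nd{\bf Result 3.}
\emph{About any flat Friedmann solution of Eq.~\ref{eq:E} with $\dot s\ne0$, every linear scalar perturbation of $g_{\mu\nu}$ and $s$ with $p\ne0$ is pure gauge. In particular, $\sP_\zeta=0$.}
\medskip

The model of Ref.~\cite{gans10}, with a changing temperature, thus produces no curvature perturbation at linear order.
We now show that the decay can supply one.

\subsection{The zero Matsubara mode}
Let $\varphi$ be a real component of the zero Matsubara mode of the massless scalar, treated as a test field.
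The 5-D volume element contains a factor of $s$. Absorbing a constant in $\varphi$, the action is
\begin{equation}
I=-\frac12\int d^4\xi\,\sqrt{-g}\,s\,\nabla^\mu\varphi\nabla_\mu\varphi.
\end{equation}
The canonical variable is $v=z\varphi$, with $z=a\sqrt s$.
On the solution in Eq.~\ref{eq:star}, the conformal time is $\eta=-1/(l_*aH)$.
Then $z\propto(-\eta)^{1/2-\nu}$, where
\begin{equation}
\nu=\frac12+\frac{2+m_*}{2l_*}=\frac{3(q^2-1)}{2(q^2-2q+3)}.
\end{equation}
The mode equation has the form familiar from power law inflation~\cite{ls},
\begin{equation}
\frac{d^2v_p}{d\eta^2}+\left(p^2-\frac{\nu^2-1/4}{\eta^2}\right)v_p=0.
\end{equation}
Up to a phase, the vacuum solution is $v_p=\frac12\sqrt{-\pi\eta}\,H^{(1)}_\nu(-p\eta)$.
For small $w$, $|H^{(1)}_\nu(w)|\simeq\Gamma(\nu)(2/w)^\nu/\pi$.
So, outside the horizon, $\sP_\varphi=p^3|v_p|^2/(2\pi^2z^2)$ tends to
\begin{equation}
\label{eq:Pphi}
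\sP_\varphi=\frac{(2l_*)^{2\nu-1}\Gamma(\nu)^2}{4\pi^3}\left.\frac{H^2}{s}\right|_{aH=p}\propto p^{3-2\nu}.
\end{equation}

\subsection{Modulated decay}
Following the idea of Refs.~\cite{dgz,kofman}, we let $\Upsilon_c$ depend on $\varphi$, and take $b>0$.
Unlike Results 1--3, this subsection rests on approximations.
We use the separate universe approximation~\cite{ss,wmll}, in which $\zeta$ on large scales is the perturbation, $\delta N$, in the number of e-folds between an initial flat slice and a final slice of uniform density.
We neglect the back-reaction of the decay on $\varphi$, and the thermal noise of the radiation.
We consider modes that leave the horizon while $\gamma$ is negligible.

By Result 3, all patches then have the same $H(N)$ and $s(N)$ at early times.
They differ only in the value of $\Upsilon_c$, and each follows the orbit of Sec.~\ref{sec:duration}.
Let $H(N)$ and $s(N)$ describe the unperturbed patch. For any constant $\Delta$, consider
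\begin{align}
\tilde H(N)&=e^{\epsilon_*\Delta}H(N+\Delta),\nonumber\\
\tilde s(N)&=e^{-m_*\Delta}s(N+\Delta).
\end{align}
These functions have the same early time behavior as $H$ and $s$.
With $\tilde\Upsilon_c=e^{b\Delta}\Upsilon_c$, they give $\tilde\gamma(N)=\gamma(N+\Delta)$, and solve the autonomous Eqs.~\ref{eq:em}--\ref{eq:eg}.
They therefore describe the patch with $\delta\ln\Upsilon_c=b\Delta$.

In the radiation era, the final slice is given by $\tilde H(N+\delta N)=H(N)$.
Since $\epsilon\to2$, this reads $\epsilon_*\Delta=2(\delta N+\Delta)$. Using $2-\epsilon_*=x_*$,
\begin{equation}
\zeta=-\frac{x_*}{2b}\,\delta\ln\Upsilon_c.
\end{equation}
The decay has not been assumed to be sudden. Combining this with Eq.~\ref{eq:Pphi}, we obtain the spectrum.

\medskip
\nd{\bf Result 4.}
\emph{Under the approximations stated above,}
\begin{align}
\sP_\zeta&=\left(\frac{x_*}{2b}\frac{d\ln\Upsilon_c}{d\varphi}\right)^2\sP_\varphi,\\
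n_s-1&=3-2\nu=\frac{6k(2k+1)}{3k^2+2k+1}.\label{eq:ns}
\end{align}

Since $b>0$ requires $k>-1/2$, the spectrum is always red.
The Planck value, $n_s=0.9649\pm0.0042$~\cite{planck}, corresponds to
\begin{equation}
k=-0.4956\pm0.0005.
\end{equation}
This satisfies Eq.~\ref{eq:window} for every $\alpha\ge0$.
It is a determination of $k$ from the data, and the amplitude likewise fixes the free coupling, $d\ln\Upsilon_c/d\varphi$.

At this value of $k$, $b\approx0.006+0.023\alpha$.
The observed modes leave the horizon some 50 to 60 e-folds before inflation ends.
By Eq.~\ref{eq:efolds}, $\gamma$ is negligible at that time only if $bN_{\rm rem}\gg1$.
Equation~\ref{eq:ns} therefore applies to the observed scales when $\alpha\gg1$, i.e., when the decay resembles a phase change.

\section{Conclusion}
\label{sec:conclusion}
We have shown that inflation in MBG does not depend on a power law ansatz, on flatness or on isotropy.
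Under the conditions of Result 1, the quantity $Z^q/x$ falls at least as fast as $a^{-2}$, and this drives the universe to the solution of Ref.~\cite{gans10}.

We have also addressed the two problems left open in that work.
Equation~\ref{eq:E} on its own neither ends inflation nor generates a linear curvature perturbation.
With a decay into radiation, inflation ends for all initially cooling data precisely in the range given by Eq.~\ref{eq:window}.
A modulated decay then yields a red spectrum, and the observed tilt corresponds to a value of $k$ inside this range.

Some aspects remain open.
The decay law is an assumption, and has not been derived from the 5-D field theory.
The radiation has been placed in the non-thermalized sector, so its thermalization and its relation to $s$ still need to be modeled.
The constraint that $\sigma^2$ be uniform on each slice restricts gravitational waves at second order, and its effect on a tensor spectrum requires a separate study.

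\medskip
\nd Data availability statement\\
This work is analytical, and has no associated data.

\appendix
\section{The reduced equations in Hubble-normalized variables}
Dividing Eq.~\ref{eq:A} by $3H^2$ gives $1+k(m+x)=Z$, i.e., $m=qD-x$.
Dividing Eq.~\ref{eq:B} by $H^2$, with $\epsilon=-\dot H/H^2$, gives
\begin{equation}
\label{eq:eps}
\epsilon=3+k(m+x)-x-2\Omega=2-x+\Sigma-\Omega.
\end{equation}
These two relations are Eq.~\ref{eq:ml}.

Equation~\ref{eq:D} gives
\begin{equation}
x'=2\epsilon x-(1+k)mx+(1-k)m^2.
\end{equation}
By Eq.~\ref{eq:eps}, the first term is $(2+2D+4\Sigma-2x)x$.
With $m=qD-x$ and $kq=-1$, the other two terms add up to $2x^2-(3q+1)Dx+q(q+1)D^2$.
The total is Eq.~\ref{eq:x}.

Equation~\ref{eq:C} gives
\begin{align}
m'&=(\epsilon-m-3)m+2(q-2)x\nonumber\\
&=-\left[(q+1)D+2\Omega\right](qD-x)+2(q-2)x.
\end{align}
Adding Eq.~\ref{eq:x}, we get
\begin{equation}
m'+x'=2qxZ+2x\Sigma-2q\Omega D.
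\end{equation}
Since $m'+x'=-qZ'$, this is Eq.~\ref{eq:Z}.

\end{document}
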